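\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\newenvironment{pf}{\par\medskip\noindent{\bf Proof:} }{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\Fr}{\mathit{Fr}}
\newcommand{\Ind}{\mathit{Ind}}
\newcommand{\Coind}{\mathit{Coind}}
\newcommand{\Ht}{\mathit{ht}}
\newcommand{\conn}{\mathit{conn}}

\begin{document}
\title{\bf Higher holonomy, test graphs, and\\ the generalized Lov\'asz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v Zivaljevi\'c showed that, under a parity condition, the holonomy of a
simplicial complex $\Gamma$ adds one color to the chromatic bound obtained
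from $\Hom(\Gamma,K)$. We show that every degree of connectivity of the
frame complex $\Hom(\sigma,\Gamma)$ adds a color. If an involution of
$\Gamma$ acts non-trivially on an invariant $d$-simplex $\sigma$, $d\geq3$,
the frame complex is $(r-1)$-connected, and $\Hom(\Gamma,K)$ has height at
least $m$, then $\chi(K)\geq m+r+d+1$. There is no parity condition, the
bound is attained for all $m,r,d$, and it is false for $d\leq2$. For a
symmetry of prime order $p$ the exact range is $d+1\geq 2p$. As an
application we construct a homotopy test graph which detects arbitrarily
large chromatic numbers on graphs whose box complexes have bounded index.
\end{abstract}

\section{Introduction}

Lov\'asz \cite{Lov} bounded the chromatic number of a graph $G$ by the
connectivity of a complex equivalent to $\Hom(K_2,G)$. His conjecture that
an odd cycle in place of $K_2$ yields one more color was proved by Babson
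and Kozlov \cite{BK2}.

\v Zivaljevi\'c \cite{Ziv} recognized the extra color as an effect of
holonomy. He calls a pure $d$-dimensional complex $\Gamma$ a
{\em $\Phi_d$-complex} if it has an involution which acts on an invariant
$d$-simplex $\sigma$ as a non-trivial element of Joswig's group of
projectivities $\Pi(\Gamma,\sigma)$ \cite{Jos}. His generalized
Babson-Kozlov-Lov\'asz theorem states that for such $\Gamma$, for pure
$d$-dimensional $K$, and for {\em even} $m$,
\begin{equation}\label{eq:ziv}
\Coind(\Hom(\Gamma,K))\geq m\ \Rightarrow\ \chi(K)\geq m+d+2 .
\end{equation}
The symmetry alone gives $m+d+1$. In this paper we show that the gain of one
color is the first term of a series.

\subsection{The guiding idea}

The frame complex $\Hom(\sigma,\Gamma)$ plays the role of a frame bundle
over $\Gamma$. The holonomy group is the stabilizer of one of its
components, so it only records information about $\pi_0$. One may hope that
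higher connectivity is rewarded at the same rate, that is
\begin{equation}\label{eq:add}
\left.\begin{array}{l}
\Hom(\sigma,\Gamma)\mbox{ is $(r-1)$-connected}\\
\Ht(\Hom(\Gamma,K))\geq m
\end{array}\right\}\ \Rightarrow\ \chi(K)\geq m+r+d+1 .
\end{equation}
Here $\Ht$ is the Stiefel-Whitney height, which is at least the coindex.

For $d=1$ this fails, as Schultz's work on stable Kneser graphs shows
\cite{Sch2}. We prove that (\ref{eq:add}) holds for all $m$ and $r$ if and
only if $d\geq3$. The reason is that from $d=3$ on, the involution of
$\sigma$ lies in a group $\Z_2\times\Z_2$ of permutations of $\sigma$. This
group need not act on $\Gamma$, but it acts on the frames, and its Tate
cohomology supplies the obstruction.

\subsection{A guide to the paper}

Section~\ref{sec:frames} introduces frames and holonomy of depth $r$.
Section~\ref{sec:main} contains the main result (Theorem~\ref{thm:main}),
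for symmetries of any prime order, and a criterion for homotopy test graphs.

In Section~\ref{sec:limits} we show that the bound and the range of $d$ are
optimal and that the height cannot be replaced by the index
(Theorem~\ref{thm:opt}). For $d\leq2$ we do not determine the best
substitute for (\ref{eq:add}). We do show, for every $d$, that the parity
condition in (\ref{eq:ziv}) is the first case of a condition on
Hurwitz-Radon numbers (Proposition~\ref{prop:adams}).

Section~\ref{sec:box} shows that the new bounds can exceed the index bound
from the box complex $\Hom(K_2,G)$ by any amount (Theorem~\ref{thm:box}).

\section{Frames and holonomy}\label{sec:frames}

\subsection{Generalities about $\Hom$-complexes}

Simplicial complexes and graphs are finite, and graphs have no loops unless
we say so. A point $\eta\in\Hom(K,L)$ assigns to each vertex $v$ of $K$ a
probability vector $\eta(v)$ on the vertices of $L$, in such a way that
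every choice of one vertex from each support is a simplicial map which is
injective on simplices. The supports determine the cell containing $\eta$.
This is the complex of \cite{Ziv}. For graphs one asks that every choice be
a graph homomorphism; for loopless graphs this amounts to passing to clique
complexes. Multiplication of stochastic matrices defines a continuous,
associative composition
\[
\Hom(K,L)\times\Hom(L,M)\to\Hom(K,M),\qquad(\zeta,\eta)\mapsto\eta\circ\zeta .
\]
Its use in coloring problems goes back to Schultz \cite{Sch1}.

Let $\Delta^{[n]}$ be the simplex on $n$ vertices. Then $\chi(K)$ is the
least $n$ with $\Hom(K,\Delta^{[n]})\neq\emptyset$. For $n\geq q\geq2$ the
complex $\Hom(\Delta^{[q]},\Delta^{[n]})=\Hom(K_q,K_n)$ is a free
$S_q$-complex of dimension $n-q$, and it is $(n-q-1)$-connected \cite{BK1}.
As usual, $(-1)$-connected means non-empty.

Throughout, $p$ is a prime, $\F=\F_p$, and $C=\langle\omega\rangle$ is
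cyclic of order $p$. Let $E_m$ be the join of $m+1$ copies of $C$, so that
$E_m=S^m$ if $p=2$. For a $C$-space $X$, $\Coind(X)$ is the largest $m$ with
a $C$-map $E_m\to X$, and $\Ind(X)$ is the least $m$ with a $C$-map
$X\to E_m$.

Let $Q$ be the standard free resolution of $\F$, with $Q_i=\F[C]$. We say
that $X$ has {\em height} $\Ht(X)\geq m$ if there is an augmentation
preserving $C$-chain map from $Q_{\leq m}$ to the singular complex
$S(X)=S_*(X;\F)$. Clearly
\[
X\mbox{ is $(m-1)$-connected}\ \Rightarrow\ \Coind(X)\geq m\ \Rightarrow\
\Ht(X)\geq m .
\]
For a free involution, $\Ht(X)\geq m$ is the usual condition $w_1^m\neq0$.
Indeed, lift an $m$-cycle of $X/C$ to a chain $c_m$ and solve
$\partial c_i=(1+\omega)c_{i-1}$ downwards. The augmentation of $c_0$ is the
value of $w_1^m$ on the cycle.

\subsection{The frame complex}

\begin{defin}
A {\em marked complex of type $(p,d)$} is a simplicial complex $\Gamma$ with
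an automorphism $\omega$ of order $p$ and an invariant $d$-simplex $\sigma$
such that $\tau:=\omega|_\sigma$ is not the identity. Its {\em frame
complex} is $\Fr(\Gamma):=\Hom(\sigma,\Gamma)$.
\end{defin}

We put $q=d+1$ and identify the permutations of $\sigma$ with $S_q$. The
group $C$ acts on $\Hom(\Gamma,K)$ by $c\eta=\eta\circ c^{-1}$. The group
$S_q\times C$ acts on $\Fr(\Gamma)$ by $(g,c)\zeta=c\circ\zeta\circ g^{-1}$,
and the inclusion $\iota:\sigma\to\Gamma$ is fixed by the subgroup
\[
D:=\langle(\tau,\omega)\rangle .
\]

Let $\Fr_0(\Gamma)$ be the component of $\iota$. An edge of $\Fr(\Gamma)$
joins two ordered $d$-simplices which differ in one vertex, so it is a flip
in Joswig's groupoid. Hence $\Pi(\Gamma,\sigma)$ is the stabilizer of
$\Fr_0(\Gamma)$ in $S_q$. If $\tau\in\Pi(\Gamma,\sigma)$, then
$\Fr_0(\Gamma)$ is also $C$-invariant.

\begin{defin}\label{def:depth}
A marked complex has {\em holonomy of depth $r$} if there are a subgroup
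$V\cong\Z_p\times\Z_p$ of $S_q$ containing $\tau$ and a $(V\times C)$-map
$Z\to\Fr(\Gamma)$, where the space $Z$ has a $D$-fixed point and
$\widetilde H_i(Z;\F)=0$ for $i<r$.
\end{defin}

This property persists when $\Gamma$ is enlarged equivariantly.

\section{An additive B-K-L theorem}\label{sec:main}

\subsection{Earlier results -- an overview}

The case $r=0$ of (\ref{eq:add}) is essentially the theorem of Babson and
Kozlov on complete graphs \cite{BK1}. Apart from (\ref{eq:ziv}), the closest
result is due to Schultz \cite[Section~4]{Sch1}. For graphs $S,T$ with
involutions, the first flipping an edge, he proves
\[
\Ht(\Hom(T,G))+r\leq\Ht(\Hom(S,G))
\]
under three assumptions. The complex $\Hom(S,T)$ is $(r-1)$-connected, it
contains a point commuting with the involutions, and its subspace fixed by
the involution of $T$ has coindex at least $r-1$. This covers odd cycles for
both parities, and the method underlies the test graphs of Dochtermann and
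Schultz \cite{DS}.

The third assumption asks the involution to behave like a reflection, with a
large fixed set. The following theorem makes no assumption about that set.

\subsection{The main theorem}

\begin{theo}\label{thm:main}
Suppose that $\Gamma$ is a marked complex of type $(p,d)$ with holonomy of
depth $r\geq0$. Then for every simplicial complex $K$ and every $m\geq0$,
\begin{equation}\label{eq:main}
\Ht(\Hom(\Gamma,K))\geq m\ \Rightarrow\ \chi(K)\geq m+r+d+1 .
\end{equation}
In particular {\rm(\ref{eq:main})} holds in each of the following cases.
\begin{enumerate}
\item[{\rm(i)}] $d+1\geq2p$ and $\Fr(\Gamma)$ is $(r-1)$-connected.
\item[{\rm(ii)}] $\tau$ lies in a subgroup $\Z_p\times\Z_p$ of
$\Pi(\Gamma,\sigma)$ and $\Fr_0(\Gamma)$ is $(r-1)$-connected.
\end{enumerate}
\end{theo}

\begin{pf}
Let $j:Z\to\Fr(\Gamma)$ be as in Definition~\ref{def:depth} and let
$\phi:K\to\Delta^{[n]}$ be a coloring. The map
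\[
Z\times\Hom(\Gamma,K)\to\Hom(\sigma,\Delta^{[n]}),\qquad
(z,\eta)\mapsto\phi\circ\eta\circ j(z),
\]
is $(V\times C)$-equivariant, where $V$ acts trivially on $\Hom(\Gamma,K)$
and $C$ acts trivially on the target. The target is a free $V$-complex of
dimension $n-d-1$. Proposition~\ref{prop:BU} below gives $n-d-1\geq m+r$.

In case (ii) take $Z=\Fr_0(\Gamma)$. In case (i) take $Z=\Fr(\Gamma)$, and
let $V$ be generated by $\tau$ and a $p$-cycle. This is a cycle disjoint
from $\tau$ if $\tau$ is itself a $p$-cycle, and one of the $p$-cycles of
$\tau$ otherwise.
\end{pf}

\begin{prop}\label{prop:BU}
Let $V\cong\Z_p\times\Z_p$, $1\neq\tau\in V$, $H=V\times C$ and
$D=\langle(\tau,\omega)\rangle$. Let $Z$ be an $H$-space with a $D$-fixed
point $z_0$ and with $\widetilde H_i(Z;\F)=0$ for $i<r$. Let $X$ be a
$C$-space with $\Ht(X)\geq m\geq0$, and let $Y$ be a free $V$-CW-complex of
dimension $N$. Let $H$ act on $X$ and $Y$ through the projections. If there
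is an $H$-map $Z\times X\to Y$, then $N\geq m+r$.
\end{prop}

\begin{pf}
For a chain complex $R$ of $\F[H]$-modules and a module $A$, let
$H^*_H(R;A)$ be the cohomology of $\mathrm{Hom}_{\F[H]}(P\otimes R,A)$,
where $P$ is a free resolution of $\F$. For $R=S(Z)$ this is the Borel
cohomology $H_H^*(Z;A)$. We refer to \cite[Chapter~VI]{Brown} for Tate
cohomology $\widehat H^*$. The natural map $H^*\to\widehat H^*$ is
multiplicative, and it is bijective in positive degrees.

\smallskip\noindent
{\em Step 1: the obstruction class.} Choose an exact sequence
\[
0\to A\to F_N\to\dots\to F_0\to\F\to0
\]
with finitely generated free $\F[V]$-modules $F_i$. It gives isomorphisms
$\widehat H^i(J;A)\cong\widehat H^{i-N-1}(J;\F)$ for all subgroups
$J\subset V$, compatible with restriction. Let $\alpha\in H^{N+1}(V;A)$
correspond to $1\in\widehat H^0(V;\F)$. Then
\begin{enumerate}
\item[(a)] $\alpha$ has non-zero image in
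$\widehat H^{N+1}(\langle\tau\rangle;A)$;
\item[(b)] for $0\leq i\leq N$, the map
$H^i(V;A)\to\widehat H^i(\langle\tau\rangle;A)$ is zero.
\end{enumerate}
Claim (a) holds because $1\neq0$ in $\widehat H^0(\langle\tau\rangle;\F)$.
Claim (b) follows from the known fact (cf.\ \cite{BC}) that restriction
$\widehat H^{-j-1}(V;\F)\to\widehat H^{-j-1}(\langle\tau\rangle;\F)$
vanishes for $j\geq0$. To see this, note that corestriction in this degree
is the map $H_j(\langle\tau\rangle;\F)\to H_j(V;\F)$. It is injective since
$\langle\tau\rangle$ is a direct factor, while
$\mathrm{cor}\circ\mathrm{res}=p=0$.

\smallskip\noindent
{\em Step 2: division by an Euler class.} The class $\alpha$ vanishes on
$Y$, since $H_V^{N+1}(Y;A)=H^{N+1}(Y/V;A)=0$. So its pullback
$\alpha_Z\in H_H^{N+1}(Z;A)$ vanishes on $Z\times X$. By the definition of
height and the Eilenberg-Zilber map, it also vanishes on the chain complex
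$S(Z)\otimes Q_{\leq m}$.

Let $B$ be the kernel of $Q_m\to Q_{m-1}$, where $Q_{-1}=\F$. It is a
subcomplex of $Q_{\leq m}$ concentrated in degree $m$, and the quotient is
quasi-isomorphic to $\F$. Tensoring with $S(Z)$ gives an exact Gysin
sequence
\[
H_H^{N-m}(Z;A\otimes B^*)\xrightarrow{\ \cup e\ }H_H^{N+1}(Z;A)
\longrightarrow H_H^{N+1}(S(Z)\otimes Q_{\leq m};A).
\]
Here $e\in H^{m+1}(C;B)$ is the class of the extension
$0\to B\to Q_m\to\dots\to Q_0\to\F\to0$, and the product uses the pairing
$B^*\otimes B\to\F$. Hence $\alpha_Z=\theta\cup e$ for a class $\theta$ of
degree $N-m$.

\smallskip\noindent
{\em Step 3: restriction to the fixed point.} Suppose that $N-m<r$. In
degrees below $r$, the Borel cohomology of $Z$ with coefficients in any
$\F[H]$-module equals that of a point. So $\theta$ comes from
$H^{N-m}(V\times C;A\otimes B^*)$. By the K\"unneth formula it is a
(possibly empty) sum of products $a_i\times b_i$, where $a_i\in H^*(V;A)$
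has degree at most $N-m\leq N$ and $b_i\in H^*(C;B^*)$. Restricting to the
group $D$ and the point $z_0$, we obtain
\[
\alpha|_D=\sum_i a_i|_D\cup b_i|_D\cup e|_D .
\]
The projection $H\to V$ identifies $D$ with $\langle\tau\rangle$. In Tate
cohomology the right-hand side is therefore zero by (b), and the left-hand
side is non-zero by (a). This is a contradiction.
\end{pf}

\subsection{Homotopy test graphs}

Let $\conn$ denote connectivity. A graph $T$ is a {\em homotopy test graph}
if $\chi(G)\geq\conn(\Hom(T,G))+\chi(T)+1$ whenever
$\Hom(T,G)\neq\emptyset$. Theorem~\ref{thm:main}(i), applied to clique
complexes, gives the following.

\begin{cor}\label{cor:test}
Suppose that an automorphism of prime order $p$ of a graph $T$ acts
non-trivially on an invariant $q$-clique, where $q\geq2p$. If
$\Hom(T,G)\neq\emptyset$, then
\[
\chi(G)\geq\conn(\Hom(K_q,T))+\conn(\Hom(T,G))+q+2 .
\]
In particular, if the bound $\chi(T)\geq\conn(\Hom(K_q,T))+q+1$ of
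{\rm\cite{BK1}} is an equality, then $T$ is a homotopy test graph.
\end{cor}

\begin{exam}{\rm
Let $T$ be the Kneser graph of $k$-subsets of $\{1,\dots,n\}$, with $n$ and
$k$ even, $n\geq4k$, and the involution $i\mapsto n+1-i$. Schultz
\cite[Section~4]{Sch1} obtained $\chi(G)\geq\Ht(\Hom(T,G))+n/2-k+3$. Two
disjoint $k$-subsets of the first half and their mirror images form an
invariant $4$-clique. Moreover $\Hom(K_4,T)$ is $(n-4k-1)$-connected by
\cite{AFL}, whose complex is equivalent to this one by the nerve theorem.
Hence
\[
\chi(G)\geq\Ht(\Hom(T,G))+n-4k+4 .
\]
The additive term is within $2k-2$ of $\chi(T)=n-2k+2$, which it cannot
exceed.}
\end{exam}

\section{The limits of additivity}\label{sec:limits}

\subsection{Twisted products}

We turn spaces into graphs by the twisted product of Dochtermann and Schultz
\cite{DS}. For a simplicial complex $W$, let $W[k]$ be the $1$-skeleton of
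its $k$-th barycentric subdivision, with a loop at each vertex. Dochtermann
\cite{Doc} proved that $\Hom(T,W[k])\simeq W$ for all large $k$, if $T$ is
connected and has an edge.

Let a finite group $\Lambda$ act on a graph $T$, and simplicially on $W$,
the action on the underlying space being free. Then $T\times_\Lambda W[k]$
is the quotient of the categorical product $T\times W[k]$ by the diagonal
action. We write its vertices as $[v,z]$. The next proposition is a version
of results in \cite{DS} and \cite[Section~10]{Sch2}.

\begin{prop}\label{prop:twist}
The graph $T'=T\times_\Lambda W[k]$ is loopless for large $k$. Each of the
following holds once $k$ is large enough in terms of the given data.
\begin{enumerate}
\item[{\rm(a)}] If $S$ is a connected graph with an edge, then
$\Hom(S,T')=\Hom(S,T\times W[k])/\Lambda$.
\item[{\rm(b)}] If $T$ is connected, has an edge, and $\Lambda$ is the set
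of all its endomorphisms, then $\Hom(T,T')\simeq W$.
\item[{\rm(c)}] Let $X$ be compact and let $F:W\times X\to\Hom(T,K_n)$ be
continuous and $\Lambda$-equivariant in the first variable. Define
$F^\flat(x)[v,z]$ by subtracting $1/(2n)$ from all coordinates of
$F(z,x)(v)$, replacing negative ones by $0$, and normalizing. Then
$F^\flat$ is a continuous map $X\to\Hom(T',K_n)$.
\end{enumerate}
\end{prop}

\begin{pf}
The least distance in $W[k]$ between distinct vertices of one orbit tends to
infinity with $k$. So for large $k$ the quotient map is bijective on
neighborhoods, and closed walks up to any prescribed length lift to closed
walks. In particular there are no loops.

(a) A cell of $\Hom(S,T')$ is a homomorphism from a graph obtained by
replacing each vertex of $S$ by a set of twins. This graph has diameter at
most $\max(2,\mathrm{diam}\,S)$. Lifting along a breadth-first spanning tree
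gives a lift of the cell, unique up to $\Lambda$. Conversely, every cell
projects isomorphically, since the vertices of each support have a common
neighbor.

(b) Two bijections cannot differ at exactly one vertex, so $\Hom(T,T)$ is
the discrete set $\Lambda$. Hence
$\Hom(T,T\times W[k])=\Lambda\times\Hom(T,W[k])$. Now use (a) and
Dochtermann's theorem.

(c) The formula is well defined by equivariance, and because some coordinate
is at least $1/n$. Choose $k$ so that, for all $x$ and all adjacent $z,z'$,
the coordinates of $F(z,x)$ and $F(z',x)$ differ by less than $1/(2n)$. Let
$(v,z)$ and $(v',z')$ be adjacent. A color in the support of
$F^\flat(x)[v,z]$ lies in the support of $F(z',x)(v)$, hence not in that of
$F(z',x)(v')$.
\end{pf}

We apply this as follows. Let $\Pi\subset S_q$ be a subgroup containing an
element $\tau$ of order $p$, and put $H=\Pi\times C$. Let $Z$ be a
simplicial $H$-complex on which $\Pi$ acts freely, with a $D$-fixed vertex
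$z_0$. For large $k$ let
\[
T(Z):=K_q\times_\Pi Z[k],\qquad \omega[i,z]:=[i,\omega z],\qquad
\sigma:=\{[i,z_0]\mid 1\leq i\leq q\},
\]
and let $\Gamma(Z)$ be the clique complex of $T(Z)$. Cliques lift by (a), so
$\Gamma(Z)$ is pure of dimension $d=q-1$. Since
$\omega[i,z_0]=[\tau i,z_0]$, it is a marked complex. It has three further
properties.
\begin{enumerate}
\item[(P1)] The rule $z\mapsto(i\mapsto[i,z])$, extended linearly, is an
$H$-map $Z\to\Fr(\Gamma(Z))$.
\item[(P2)] If $\Pi=S_q$, then $\Fr(\Gamma(Z))\simeq Z$, by (b).
\item[(P3)] Given a compact $C$-space $X$ and an $H$-map
$F:Z\times X\to\Hom(K_q,K_n)$, for large $k$ the map $F^\flat$ is a $C$-map
$X\to\Hom(\Gamma(Z),K)$, where $K$ is the $d$-skeleton of $\Delta^{[n]}$.
\end{enumerate}
Our usual choice for $Z$ is the join
\[
Z_r:=(H/D)\ast H\ast\dots\ast H\qquad(r\mbox{ copies of }H).
\]
It is $r$-dimensional and $(r-1)$-connected. The group $\Pi$ acts freely on
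it, and $H$ acts freely outside $H/D$.

\subsection{Optimality}

\begin{theo}\label{thm:opt}
In each of the following cases there are pure $d$-dimensional complexes
$\Gamma$ and $K$ with the stated properties, such that $\Gamma$ is marked of
type $(p,d)$ and $\Fr(\Gamma)$ is $(r-1)$-connected.
\begin{enumerate}
\item[{\rm(a)}] For $d+1\geq p$ and $m,r\geq0$: the complex
$\Hom(\Gamma,K)$ is $(m-1)$-connected and $\chi(K)=m+r+d+1$.
\item[{\rm(b)}] For $p\leq d+1<2p$, $m\geq1$ and $r\geq2p-2$:
$\Coind(\Hom(\Gamma,K))\geq m$ and $\chi(K)=m+r+d$.
\item[{\rm(c)}] For $p=2$, $d,r\geq1$ and $m\geq3$, $m\neq4,8$:
$\Ind(\Hom(\Gamma,K))\geq m$ and $\chi(K)=m+r+d$.
\end{enumerate}
\end{theo}

For $p=2$ and $r\geq1$ all these $\Gamma$ are $\Phi_d$-complexes. By (b),
implication (\ref{eq:add}) fails in dimensions $1$ and $2$ for every
$m\geq1$ and $r\geq2$.

\begin{pf}
(a) Take the $d$-skeleta of $\Delta^{[q+r]}$ and $\Delta^{[q+r+m]}$, with
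$\omega$ a $p$-cycle on $\sigma$. The two $\Hom$-complexes are
$\Hom(K_q,K_{q+r})$ and $\Hom(K_{q+r},K_{q+r+m})$.

\smallskip
For (b) and (c) let $\Pi=S_q$ and $\Gamma=\Gamma(Z_r)$. Put $t=m+r$ and
$Y=\Hom(K_q,K_{t+d})$, a $(t-2)$-connected complex. By (P2) and (P3) it is
enough to find an $H$-map $Z_r\times X\to Y$, where $X=E_m$ in (b), and $X$
is compact with $\Ind(X)\geq m$ in (c).

\smallskip
(b) The $H$-complex $W=Z_r\times E_m$ is free and has dimension $t\geq3$.
The only obstruction to an $H$-map $W\to Y$ is the primary one. It is the
pullback $\alpha_W\in H^t_H(W;A)$ of a class $\alpha\in H^t(S_q;A)$, where
$A=\pi_{t-1}(Y)$, and the pullback factors through $H_H^t(Z_r;A)$. The cells
of $Z_r$ outside $H/D$ are free and have dimension less than $t$. So for
every subgroup $J\subset H$ the map
\begin{equation}\label{eq:inj}
H^t_J(Z_r;A)\to H^t_J(H/D;A)=\prod_z H^t(J_z;A)
\end{equation}
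is injective, where $z$ runs over representatives of the $J$-orbits and
$J_z$ is the stabilizer. The case $J=H$ shows that $p\,\alpha_W=0$. The
subgroup $J=\langle\tau\rangle\times C$ has index prime to $p$, because
$q<2p$. By transfer it suffices to show that $\alpha$ vanishes in
$H^t_J(W;A)$.

Let $u\in H^2(\langle\tau\rangle;\Z)$ and $v\in H^2(C;\Z)$ be generators.
Since $r\geq2p-2$, there is a multiple $j$ of $p-1$ with $m<2j\leq t$. By
periodicity, $\alpha|_{\langle\tau\rangle}=u^ja$ for some
$a\in H^{t-2j}(\langle\tau\rangle;A)$. A non-trivial stabilizer $J_z$ is
conjugate to $D$ in $H$, so it projects isomorphically onto both factors of
$J$. Thus $u$ and $v$ restrict to generators of $H^2(J_z;\Z)\cong\Z_p$, and
$u^j=v^j$ on $J_z$. By (\ref{eq:inj}), $\alpha=v^ja$ in $H_J^t(Z_r;A)$.
Finally $v^j$ vanishes on $E_m/C$, and hence on $W$, since $2j>m$.

\smallskip
(c) We use an example of Conner and Floyd \cite{CF}. Let $P$ be the space of
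paths in $S^m$ from the north pole to the south pole, with
$(\omega\gamma)(s)=-\gamma(1-s)$. The midpoint map $P\to S^m$ is equivariant
and null-homotopic. The meridians give an equivariant map $S^{m-1}\to P$.
Since $P\simeq\Omega S^m$, there is a map $S^{m-1}\times S^{m-1}\to P$ which
is the meridian map on each factor. Let $X$ be the union of its image and
the $\omega$-translate of that image. A $C$-map $X\to S^{m-1}$ would give a
map $S^{m-1}\times S^{m-1}\to S^{m-1}$ of odd degree on both factors, and so
an element of odd Hopf invariant in $\pi_{2m-1}(S^m)$. This is excluded by
\cite{Ad1}. Hence $\Ind(X)\geq m$.

Composing the midpoint map with a $\langle\tau\rangle$-map
$S^m\to\Pi^{\ast(m+1)}$, we get a null-homotopic map $X\to\Pi^{\ast(m+1)}$.
It is a $D$-fixed point of the $H$-space of all null-homotopic maps
$X\to\Pi^{\ast(m+1)}$. This space is path connected, so it receives an
$H$-map from the graph $Z_1$. Join the resulting map
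$Z_1\times X\to\Pi^{\ast(m+1)}$ with $r-1$ copies of the projection
$H\to\Pi$. This gives an $H$-map $Z_r\times X\to\Pi^{\ast t}$. The free
complex $\Pi^{\ast t}$ has dimension $t-1$, so it maps equivariantly to $Y$.
\end{pf}

\subsection{The parity condition and vector fields on spheres}

For $n=2^{4a+b}n'$ with $n'$ odd and $0\leq b\leq3$, let $\rho(n)=8a+2^b$.
By the Hurwitz-Radon theorem there is a bilinear map
$\R^{\rho(n)}\times\R^n\to\R^n$ without zero divisors. Since $m$ is even
exactly when $\rho(m+1)=1$, the case $r=1$ of the next result is
(\ref{eq:ziv}).

\begin{prop}\label{prop:adams}
Let $\Gamma$ be a $\Phi_d$-complex, $d\geq1$, such that $\Fr_0(\Gamma)$ is
$(r-1)$-connected. If $r\geq\rho(m+1)$, then implication
{\rm(\ref{eq:ziv})} holds. If $d=1$ and $1\leq r<\rho(m+1)$, then it fails
for some such $\Gamma$.
\end{prop}

\begin{pf}
Let $\mu:S^m\to\Hom(\Gamma,K)$ be equivariant and suppose that
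$\phi:K\to\Delta^{[m+d+1]}$ is a coloring. There are
$\langle\tau\rangle$-maps $\nu:\Hom(\sigma,\Delta^{[m+d+1]})\to S^m$ and
$j:S^r\to\Fr_0(\Gamma)$. Put $F(z,x)=\nu(\phi\circ\mu(x)\circ j(z))$. Then
$F(-z,x)=-F(z,x)$, which is already impossible if $m=0$.

For $m\geq1$, as in \cite{Ziv}, the map $F(z,\cdot)$ is homotopic to the odd
map $x\mapsto\nu(\phi\circ\mu(x)\circ\iota)$, so it has odd degree $\pm k$.
Thus $F$ is a fibrewise map of degree $\pm k$ from the trivial bundle over
$\R P^r$ to the sphere bundle of $(m+1)\lambda$, where $\lambda$ is the
canonical line bundle. By Adams' Dold theorem mod $k$ \cite{Ad3}, the bundle
$k^e(m+1)\lambda$ is fibre homotopy trivial for some $e$. But $n\lambda$ is
stably fibre homotopy trivial only if $r<\rho(n)$ \cite{Ad2,Ad3}. Hence
$r<\rho(k^e(m+1))=\rho(m+1)$.

For the second claim let $Z=S^r$, with both $\tau$ and $\omega$ antipodal.
The Hurwitz-Radon map gives an $H$-map
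$Z\times S^m\to S^m\to\Hom(K_2,K_{m+2})$. Apply (P2) and (P3).
\end{pf}

\section{Test graphs and the box complex}\label{sec:box}

The index form of Lov\'asz's bound is $\chi(G)\geq\Ind(\Hom(K_2,G))+2$.
Schultz \cite{Sch1} showed that odd cycles never improve on it; see also the
discussion in \cite{DM}. The test graphs supplied by Theorem~\ref{thm:main}
behave differently.

\begin{theo}\label{thm:box}
For every prime $p$ and every $s>2p$ there are a homotopy test graph $T$
with $\chi(T)=ps$ and graphs $G_m$, $m\geq1$, such that $\Hom(T,G_m)$ is
$(m-1)$-connected, $\chi(G_m)=m+\chi(T)$, and the following holds.
\begin{enumerate}
\item[{\rm(a)}] If $p$ is odd, $\Ind(\Hom(K_2,G_m))$ is bounded
independently of $m$.
\item[{\rm(b)}] If $p=2$, then $\Ind(\Hom(K_2,G_m))\leq m+1$ for infinitely
many $m$.
\end{enumerate}
Here $\Ind$ refers to the involution which reverses $K_2$.
\end{theo}

\begin{pf}
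{\em Step 1: a graph with deep holonomy.} Put $q=2p$, $n=ps$ and $r=n-q$.
Let $V\subset S_q$ be generated by two disjoint $p$-cycles and let $\tau$ be
their product. Take $\Pi=V$ and $T_0=T(Z_r)$. By (P1), $T_0$ has holonomy of
depth $r$. The only non-trivial stabilizer in $Z_r$ is $D$, and $\tau$ fixes
no vertex of $K_q$. So $C$ acts freely on the vertices of $T_0$.

Label the vertices of $K_n$ by $\Z_s\times\Z_p$ and let $\omega$ add $1$ to
the second coordinate. The $H$-space $\Hom(K_q,K_n)$ is then
$(r-1)$-connected and has a $D$-fixed point, so it receives an $H$-map from
$Z_r$. Proposition~\ref{prop:twist}(c) turns this map into a point of
$\Hom(T_0,K_n)$ commuting with $\omega$. Choosing from its supports, one
orbit at a time, we get an equivariant coloring $T_0\to K_n$.

\smallskip\noindent
{\em Step 2: removing endomorphisms.} We use a variant of the rigid graphs
in \cite{HN}. Identify the vertex set of $T_0$ equivariantly with
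$M\times\Z_p$, where $M$ is a set of positive integers, so that $(x,i)$ has
color $(x\bmod s,i)$. We can choose $M$ and two further positive integers
$a,b$ so that the elements of $M\cup\{0,a,b\}$ are more than $2s$ apart. Let
$\ell$ be a multiple of $s$ larger than three times each of them. The graph
$T$ has vertex set $\{0,\dots,\ell\}\times\Z_p$, and we call $x$ the
position and $i$ the layer of $(x,i)$. Its edges are
\begin{itemize}
\item the edges of $T_0$;
\item the {\em band edges} $(x,i)(y,i)$, for $0<|x-y|<s$;
\item the {\em closing edges} $(0,i)(\ell,i)$;
\item the {\em links} $(a,i)(b,i+1)$.
\end{itemize}
This is a connected graph on which $C$ acts. Give $(x,i)$ the color
$(x\bmod s,i)$ if $x<\ell$, and give $(\ell,i)$ the color $(0,i+1)$. This is
an equivariant coloring $T\to K_n$. Since $T\supset T_0$,
Theorem~\ref{thm:main} shows that $\chi(G)\geq m+n$ whenever $\Hom(T,G)$ is
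$(m-1)$-connected. Hence $\chi(T)=n$ and $T$ is a homotopy test graph.

We claim that every endomorphism $f$ of $T$ lies in $C$. By the spacing of
positions, a triangle containing a non-band edge lies in $T_0$, and $T_0$
has no $s$-clique. So the $s$-cliques of $T$ are the intervals of $s$
consecutive vertices in a layer. Therefore $f$ preserves band edges and maps
each layer $i$ into one layer, by a map $f_i$ of positions.

Both $f_i(x)$ and $f_i(x+s)$ complete the image of $\{x+1,\dots,x+s-1\}$ to
an interval, so they differ by $0$ or $\pm s$. The only edges within a layer
whose ends are congruent mod $s$ are the closing edges. Thus
$\{f_i(0),f_i(\ell)\}=\{0,\ell\}$. After composing with $x\mapsto\ell-x$ if
necessary, $f_i$ fixes every multiple of $s$. It then permutes the vertices
between two consecutive multiples, since these form the clique of their
common band neighbors. So it is an automorphism of the band graph. It fixes
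the first $s$-interval, hence by induction every $s$-interval, and hence
every vertex.

Consequently each $f_i$ is the identity or the reflection. The image of a
link has its ends at positions in $\{a,\ell-a\}$ and $\{b,\ell-b\}$
respectively, and the only such edges are links. So every $f_i$ is the
identity and $f$ shifts all layers by the same amount. This proves the
claim.

\smallskip\noindent
{\em Step 3: the graphs $G_m$.} Let $G_m=T\times_C E_m[k]$ with $k$ large.
By Proposition~\ref{prop:twist}(b), $\Hom(T,G_m)\simeq E_m$, so
$\chi(G_m)\geq m+n$. The equivariant coloring of $T$ gives $C$-maps
\[
E_m\to\Hom(K_n,K_{n+m})\to\Hom(T,K_{n+m}),
\]
so $\chi(G_m)\leq m+n$ by Proposition~\ref{prop:twist}(c). By
Proposition~\ref{prop:twist}(a),
\begin{equation}\label{eq:box}
\Hom(K_2,G_m)=\Hom(K_2,T\times E_m[k])/C .
\end{equation}
This space maps to $\Hom(K_2,T)/C$, compatibly with the reversal. If $p$ is
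odd, the reversal acts freely on the latter polyhedron. Indeed, if it agreed
with $c\in C$ at a point of $\Hom(K_2,T)$, then taking $p$-th powers would
show that it fixes that point. So
$\Ind(\Hom(K_2,G_m))\leq\dim\Hom(K_2,T)$, which proves (a).

\smallskip\noindent
{\em Step 4: the case $p=2$.} Here $V=\langle(12),(34)\rangle$. Define
$h[i,z]=1$ for $i\in\{1,2\}$ and $h[i,z]=-1$ for $i\in\{3,4\}$, and put
$h=1$ outside $T_0$. This function on the vertices of $T$ is
$\omega$-invariant.

If $u$ is adjacent to both $v$ and $\omega v$, then $h(u)\neq h(v)$. To see
this, note that one of the two edges joins different layers, which forces
both to be edges of $T_0$. So we may write $u=[i,z]$ and $v=[j,z']$, where
$(i,z)$ is adjacent to $(j,z')$ and to $(gj,g\omega z')$ for some $g\in V$.
If $g\neq\tau$, then $(g,\omega)$ has no fixed point in $Z_r$. It then moves
every vertex by more than two steps, provided the subdivision in Step~1 was
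chosen fine enough. Hence $g=\tau$ and $i\notin\{j,\tau j\}$, as required.

A point of $\Hom(K_2,T\times S^m[k])$ is a pair of probability vectors. Let
$y\in\R^{V(T)}$ be the difference of their projections to the vertex set
$V(T)$. Let $x\in\R^{m+1}$ be the sum of the barycenters of their
projections to $S^m$; it is non-zero for large $k$. The reversal sends
$(y,x)$ to $(-y,x)$, and $\omega$ sends it to $(\omega y,-x)$.

For infinitely many $m$ we have $\rho(m+1)\geq|V(T)|$, so there is a
bilinear map $\beta:\R^{V(T)}\times\R^{m+1}\to\R^{m+1}$ without zero
divisors. The map
\[
(y,x)\mapsto\bigl(\langle h,y\rangle,\ \beta(y-\omega y,x)\bigr)\in\R^{m+2}
\]
is $\omega$-invariant and changes sign under the reversal. If its second
component vanishes, then $y=\omega y$. The supports of the positive and
negative parts of $y$ are then $\omega$-invariant, and they are completely
joined to each other. So $h$ is constant on each, with opposite values, and
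$\langle h,y\rangle=\pm2$. Thus the map has no zeros, and by (\ref{eq:box})
it induces an equivariant map $\Hom(K_2,G_m)\to S^{m+1}$.
\end{pf}

\begin{thebibliography}{99}\small

\bibitem{Ad1} J.F. Adams, On the non-existence of elements of Hopf invariant
one, {\em Ann. of Math.} 72 (1960), 20--104.

\bibitem{Ad2} J.F. Adams, Vector fields on spheres, {\em Ann. of Math.} 75
(1962), 603--632.

\bibitem{Ad3} J.F. Adams, On the groups $J(X)$, I and II, {\em Topology} 2
(1963), 181--195, and 3 (1965), 137--171.

\bibitem{AFL} N. Alon, P. Frankl, L. Lov\'asz, The chromatic number of
Kneser hypergraphs, {\em Trans. Amer. Math. Soc.} 298 (1986), 359--370.

\bibitem{BK1} E. Babson, D.N. Kozlov, Complexes of graph homomorphisms,
{\em Israel J. Math.} 152 (2006), 285--312.

\bibitem{BK2} E. Babson, D.N. Kozlov, Proof of the Lov\'asz conjecture,
{\em Ann. of Math.} 165 (2007), 965--1007.

\bibitem{BC} D.J. Benson, J.F. Carlson, Products in negative cohomology,
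{\em J. Pure Appl. Algebra} 82 (1992), 107--129.

\bibitem{Brown} K.S. Brown, {\em Cohomology of Groups}, Springer, 1982.

\bibitem{CF} P.E. Conner, E.E. Floyd, Fixed point free involutions and
equivariant maps II, {\em Trans. Amer. Math. Soc.} 105 (1962), 222--228.

\bibitem{DM} H.R. Daneshpajouh, F. Meunier, Box complexes: at the crossroad
of graph theory and topology, arXiv:2307.00299.

\bibitem{Doc} A. Dochtermann, The universality of Hom complexes of graphs,
{\em Combinatorica} 29 (2009); arXiv:math/0702471.

\bibitem{DS} A. Dochtermann, C. Schultz, Topology of Hom complexes and test
graphs for bounding chromatic number, {\em Israel J. Math.} 187 (2012);
arXiv:0907.5079.

\bibitem{HN} P. Hell, J. Ne\v set\v ril, {\em Graphs and Homomorphisms},
Oxford Univ. Press, 2004.

\bibitem{Jos} M. Joswig, Projectivities in simplicial complexes and
colorings of simple polytopes, {\em Math. Z.} 240 (2002), 243--259.

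\bibitem{Lov} L. Lov\'asz, Kneser's conjecture, chromatic number, and
homotopy, {\em J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Sch1} C. Schultz, Graph colorings, spaces of edges and spaces of
circuits, {\em Adv. Math.} 221 (2009); arXiv:math/0606763.

\bibitem{Sch2} C. Schultz, The equivariant topology of stable Kneser graphs,
{\em J. Combin. Theory Ser. A} 118 (2011); arXiv:1003.5688.

\bibitem{Ziv} R.T. \v Zivaljevi\'c, Combinatorial groupoids, cubical
complexes, and the Lov\'asz conjecture, arXiv:math/0510204.

\end{thebibliography}
\end{document}
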